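\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\oq}{\oQ^{\times}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\dla}{\,\mathrm{d}\lambda}
\numberwithin{equation}{section}

\begin{document}

\title[Values of the Weil height]{The values of the Weil height\\ determine the field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
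To a field $K$ of algebraic numbers we attach the set of real numbers that occur as
Weil heights of its elements. We prove that two fields with the same set of heights are
isomorphic if neither is a CM field of infinite degree, and we show that this
proviso is needed. In particular, a number field is determined by its height zeta
function. For most number fields $k$ one value is enough: there is a height $t$ such that every
algebraic number whose height is a positive rational multiple of $t$ generates a field
containing a copy of $k$. We also construct a Schauder basis of algebraic numbers for the
Banach space of Allcock and Vaaler.
\end{abstract}

\maketitle

\section{Introduction}

Let $\oQ$ be the algebraic closure of $\Q$ in $\C$. Apart from completions, all fields in this
paper are subfields of $\oQ$. Let $k$ be a number field of degree $d$, and let $\Sigma(k)$ be
the set of its $d$ embeddings into $\oQ$. For $\alpha$ in $k^{\times}$ write the fractional ideal
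$(\alpha)$ as a quotient of coprime integral ideals, and let $q_k(\alpha)$ be the absolute norm of
the denominator. The absolute logarithmic Weil height of $\alpha$ is
\begin{equation}\label{ht}
h(\alpha)=\frac1d\Big(\log q_k(\alpha)+\sum_{\sigma\in\Sigma(k)}\log^+|\sigma\alpha|\Big).
\end{equation}
It is independent of $k$, and it induces a norm on the $\Q$-vector space
$\G=\oq/\Tor(\oq)$ (see \cite[Section 1.5]{BG}).

Allcock and Vaaler \cite{AV} identified the completion of this normed space. They put a
topology and a measure $\lambda$ on the set $Y$ of places of $\oQ$, and sent $\alpha$ to the
function $f_{\alpha}(y)=\log\|\alpha\|_y$, whose $L^1$-norm is $2h(\alpha)$. These functions are
dense in
\begin{equation*}
\X=\Big\{F\in L^1(Y,\lambda):\int_Y F\dla=0\Big\}.
\end{equation*}
As an abstract Banach space $\X$ is a hyperplane in a separable $L^1$-space, so the
arithmetic is lost on completion. Our purpose is to show that before completion the norm
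retains a great deal, and that its set of values already does. For a field $K$ we call
\begin{equation*}
\HH(K)=\{h(\alpha):\alpha\in K^{\times}\}
\end{equation*}
the \emph{height spectrum} of $K$. This is a bare set of real numbers. It does not record
which elements have a given height, or how many there are.

Recall that $K$, of finite or infinite degree, is a \emph{CM field} if it is a totally
imaginary quadratic extension of a totally real field.

\begin{theorem}\label{thm1}
Let $K$ and $L$ be subfields of $\oQ$, neither of which is a CM field of infinite degree.
If $\HH(K)=\HH(L)$, then $K$ and $L$ are isomorphic.
\end{theorem}

For a number field $K$ the height zeta function
\begin{equation*}
Z_K(s)=\sum_{\alpha\in K^{\times}}e^{-s h(\alpha)}
\end{equation*}
converges in a half plane, by Schanuel's theorem \cite{Sch}. A convergent general Dirichlet series
determines its exponents, and so we obtain the following consequence.

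\begin{corollary}\label{cor1}
Number fields with the same height zeta function are isomorphic.
\end{corollary}

This statement is false for the Dedekind zeta function, as Gassmann showed (see
\cite{Per}), and it is false for the adele ring \cite{Kom}. A number field is determined by its
absolute Galois group, by the theorem of Neukirch and Uchida \cite{Uch}, and by the $L$-series of a
suitable character \cite{CSLMS}. Hoshi \cite{Hos} recovers it from its multiplicative group
together with the subgroups of principal units.

For most fields a single well chosen height does the work of the whole spectrum. Call a number
field \emph{exceptional} if it is a CM field, or if it is a totally imaginary Galois extension
of $\Q$ of degree at most $42$.

\begin{theorem}\label{thm2}
Let $k$ be a number field that is not exceptional. Then there exists $\alpha$ in $k^{\times}$ with
the following property. If $\beta_1,\dots,\beta_n$ are nonzero algebraic numbers of any degrees,
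$r_1,\dots,r_n$ are positive rational numbers, and
\begin{equation}\label{cone}
h(\alpha)=r_1h(\beta_1)+\cdots+r_nh(\beta_n),
\end{equation}
then one of the fields $\Q(\beta_i)$ contains a subfield isomorphic to $k$.
\end{theorem}

The conclusion concerns the field $\Q(\beta_i)$ itself and not only its Galois closure. For
example, if $h(\beta)$ is a positive rational multiple of $\log(5+4\sqrt2)$, the proof shows that
$\sqrt2$ belongs to $\Q(\beta)$. No CM field contains an element with the stated property, as we
will see from (\ref{cm1}).

\begin{corollary}\label{cor2}
Let $K$ be a number field that is not exceptional, or a field of infinite degree that is not a CM
field. Let $L$ be any subfield of $\oQ$. Then $K$ embeds into $L$ if and only if every element of
$\HH(K)$ is a linear combination of elements of $\HH(L)$ with positive rational coefficients.
\end{corollary}

The hypothesis on CM fields in Theorem \ref{thm1} cannot be removed.

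\begin{theorem}\label{thm3}
There exists a totally real field $F$ such that $F(\sqrt{-1})$ and $F(\sqrt{-2})$ have the same
height spectrum and are not isomorphic.
\end{theorem}

We have not decided whether a CM field of infinite degree can share its height spectrum with its
maximal totally real subfield.

Our starting point is the classical fact that $e^{d h(\alpha)}$ is an algebraic integer. The
question of which algebraic integers arise in this way was studied by Boyd \cite{Boyd} and by Dixon and
Dubickas \cite{DD}, and Dill \cite{Dill} studied how often a given height occurs. These papers are
the closest earlier work known to us. The use of units to place the conjugates of a number on
prescribed sides of the unit circle comes from the construction of Pisot numbers in a given field
(see \cite{Sal}). We add the observation that every $p$-adic valuation of $e^{d h(\alpha)}$ is a sum
of nonnegative terms, each of which pairs an archimedean place with a finite one. When $\alpha$
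generates a power of a single prime ideal, very few of these terms are nonzero, and the
absence of cancellation restricts every other number of the same height. The method is concerned
with exact values, and it gives no lower bounds of the kind asked for in Lehmer's problem.

Finally we take up a question from \cite[Section 1]{AV}. There the existence of a Schauder basis of
$\X$ made of functions $f_{\alpha}$ is deduced from general theory, and a construction is
asked for. We give one in terms of fundamental $S$-units, by applying the perturbation argument of
Krein, Milman and Rutman \cite{KMR} to a Haar system. It is a procedure and not a closed formula,
but it produces an algebraic basis of $\G$ at the same time.

\begin{theorem}\label{thm4}
Let $\epsilon>0$. The sequence $\alpha_1,\alpha_2,\dots$ constructed in section {\rm 7} is a basis of
the $\Q$-vector space $\G$, and $f_{\alpha_1},f_{\alpha_2},\dots$ is a Schauder basis of $\X$ with
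basis constant at most $1+\epsilon$.
\end{theorem}

\section{Preliminary Lemmas}

We write $\Gamma=\Aut(\oQ/\Q)$, we let $\mu$ be the Haar measure on $\Gamma$ with $\mu(\Gamma)=1$,
and we let $c\in\Gamma$ be complex conjugation. The group $\Gamma$ acts transitively on $\Sigma(k)$
by composition. Hence for $\sigma$ in $\Sigma(k)$ and $I\subseteq\Sigma(k)$ we have
\begin{equation}\label{unif}
\mu\{g\in\Gamma:g\sigma\in I\}=|I|/d.
\end{equation}
By a \emph{valuation over $p$} we mean an additive valuation $v$ of $\oQ$ with $v(p)=1$. We put
$v^+=\max(v,0)$ and $v^-=\max(-v,0)$. If $g$ is in $\Gamma$, then $v\circ g$ is also a valuation
over $p$.

For $\alpha$ in $k^{\times}$ define
\begin{equation*}
J_k(\alpha)=\{\sigma\in\Sigma(k):|\sigma\alpha|>1\},\qquad
M_k(\alpha)=q_k(\alpha)\prod_{\sigma\in J_k(\alpha)}\sigma\alpha.
\end{equation*}
The set $J_k(\alpha)$ is stable under $c$. So $M_k(\alpha)$ is a \emph{real} algebraic number, and
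(\ref{ht}) becomes
\begin{equation}\label{htM}
d\,h(\alpha)=\log|M_k(\alpha)|.
\end{equation}
Let $a_p^+(\alpha)$ and $a_p^-(\alpha)$ be the exponents of $p$ in the absolute norms of the
numerator and the denominator of the ideal $(\alpha)$ of $k$. From (\ref{ht}) and
$h(\alpha^{-1})=h(\alpha)$ we get
\begin{equation}\label{abound}
a_p^{\pm}(\alpha)\log p\le d\,h(\alpha).
\end{equation}

\begin{lemma}\label{lem1}
Let $\alpha$ be in $k^{\times}$, put $J=J_k(\alpha)$, and let $v$ be a valuation over $p$. Then for
every $g$ in $\Gamma$ we have
\begin{equation}\label{val}
v\bigl(gM_k(\alpha)\bigr)=\sum_{\sigma\in J}v^+(g\sigma\alpha)+\sum_{\sigma\notin J}v^-(g\sigma\alpha),
\end{equation}
and
\begin{equation}\label{mean}
\int_{\Gamma}v\bigl(gM_k(\alpha)\bigr)\dmu(g)
=\frac{|J|}{d}\,a_p^+(\alpha)+\Big(1-\frac{|J|}{d}\Big)a_p^-(\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Let $\fp$ be a prime of $k$ over $p$ with ramification index $e$ and residue degree $f$. There are
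$ef$ embeddings $\sigma$ for which $v\circ g\sigma$ belongs to $\fp$, and for these
$v(g\sigma\alpha)=\ord_{\fp}(\alpha)/e$. Therefore
\begin{equation}\label{sumv}
\sum_{\sigma\in\Sigma(k)}v^{\pm}(g\sigma\alpha)=a_p^{\pm}(\alpha).
\end{equation}
In particular $v(q_k(\alpha))$ is the sum of all the numbers $v^-(g\sigma\alpha)$. Adding
$v(g\sigma\alpha)$ for each $\sigma$ in $J$ and using $v+v^-=v^+$ gives (\ref{val}). By (\ref{unif})
and (\ref{sumv}), the function $g\mapsto v^{\pm}(g\sigma\alpha)$ has integral $a_p^{\pm}(\alpha)/d$
for each $\sigma$. This gives (\ref{mean}).
\end{proof}

\begin{lemma}\label{lem2}
Let $I$ be a nonempty proper subset of $\Sigma(k)$ with $cI=I$, let $\fp$ be a prime ideal of $k$, and
let $\eta>0$. Then there exists an algebraic integer $\alpha$ in $k$ that generates a positive power
of $\fp$ and satisfies
\begin{equation*}
J_k(\alpha)=I\quad\text{and}\quad d\,h(\alpha)\le(1+\eta)\log|N_{k/\Q}(\alpha)|.
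\end{equation*}
\end{lemma}

\begin{proof}
Let $\pi$ generate a positive power of $\fp$, and put $T=\log|N_{k/\Q}(\pi)|$. Define
\begin{equation*}
t_{\sigma}=\frac{(1+\eta/2)T}{|I|}\quad\text{for }\sigma\in I,\qquad
t_{\sigma}=-\frac{\eta T}{2(d-|I|)}\quad\text{for }\sigma\notin I.
\end{equation*}
The vector $(t_{\sigma}-\log|\sigma\pi|)$ is invariant under $c$, and its coordinates have sum zero.
By Dirichlet's theorem the logarithmic vectors of the units form a lattice of full rank in the
space of such vectors. So for each positive integer $m$ there is a unit $u_m$ with
$\log|\sigma(u_m\pi^m)|=mt_{\sigma}+O(1)$ for all $\sigma$, the error being bounded independently
of $m$. Take $\alpha=u_m\pi^m$ with $m$ large.
\end{proof}

\begin{lemma}\label{lem3}
Let a finite group $U$ act on a finite set $\Sigma$, and let $Z\subseteq\Sigma$. Suppose that each
element of $U$ fixes a point of $Z$, and that $|Z|\le2$ or $|\Sigma|=4$. Then some point of $\Sigma$ is
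fixed by all of $U$.
\end{lemma}

\begin{proof}
No group is the union of two proper subgroups, and this settles the case $|Z|\le2$. Suppose that
$|\Sigma|=4$ and that $U$ has no fixed point. If there are two orbits of size $2$, then $U$ is the
union of two subgroups of index $2$, which is impossible. If $U$ is transitive, then its elements fix
one point on average. The identity fixes four, so some element fixes none, contrary to the
hypothesis.
\end{proof}

\section{Galois action on sets of embeddings}

We say that $I\subseteq\Sigma(k)$ is \emph{separating} if $cI=I$ and the $d$ sets
\begin{equation}\label{Asig}
A(\sigma)=\{g\in\Gamma:g\sigma\in I\},\qquad\sigma\in\Sigma(k),
\end{equation}
are distinct.

For an arbitrary subset $I$, the relation $A(\sigma)=A(\sigma')$ is an equivalence relation on
$\Sigma(k)$ that is preserved by $\Gamma$. By Galois theory there is a subfield $k_I$ of $k$ such
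that two embeddings are equivalent precisely when they agree on $k_I$. Each class has $[k:k_I]$
elements, and $I$ is a union of classes. Thus a $c$-stable set $I$ is separating if and only if
$k_I=k$.

\begin{lemma}\label{lem4}
If $k$ is not exceptional, then $\Sigma(k)$ has a separating subset.
\end{lemma}

\begin{proof}
If $\sigma$ is a real embedding, then $I=\{\sigma\}$ is separating. So we assume that $k$ is totally
imaginary.

Suppose that $c\sigma(k)\ne\sigma(k)$ for some $\sigma$, and take $I=\{\sigma,c\sigma\}$. If
$k_I\ne k$, then $k/k_I$ is quadratic, and $\sigma$ and $c\sigma$ agree on $k_I$. They then have the
same image, which is a contradiction. Hence $I$ is separating.

We may now assume that for each $\sigma$ there is an element $\tau_{\sigma}$ of order $2$ in
$\Delta=\Aut(k/\Q)$ with $c\sigma=\sigma\tau_{\sigma}$. As $k$ is not a CM field, the map
$\sigma\mapsto\tau_{\sigma}$ is not constant. The group $\Delta$ acts freely on $\Sigma(k)$ from the
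right.

Suppose that $k/\Q$ is not Galois, so that $\Delta$ has at least two orbits. A function that takes
equal values at any two points in different orbits is constant. So we can choose $\sigma_1$ and
$\sigma_2$ in different orbits such that $\tau_1=\tau_{\sigma_1}$ and $\tau_2=\tau_{\sigma_2}$ are
distinct. Put
\begin{equation*}
I=\{\sigma_1,\ \sigma_1\tau_1,\ \sigma_2,\ \sigma_2\tau_2\}.
\end{equation*}
Then $[k:k_I]$ divides $4$. If an element $\delta\ne1$ of $\Delta$ fixes $k_I$ pointwise, then
$\sigma_i\delta$ lies in $I\cap\sigma_i\Delta$, and so $\delta=\tau_i$ for both $i=1$ and $i=2$. Hence
there is no such $\delta$, and this excludes $[k:k_I]=2$. It also excludes $[k:k_I]=4$, for in that case
$I$ is a single class, $\sigma_1$ and $\sigma_1\tau_1$ agree on $k_I$, and $\tau_1$ fixes $k_I$
pointwise. Therefore $I$ is separating.

Finally suppose that $k/\Q$ is Galois. Then $d=2m$ with $m\ge22$. There are $m$ pairs
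$\{\sigma,c\sigma\}$, and so there are $2^m$ subsets stable under $c$. If such a subset $I$ is not
separating, then $I\delta=I$ for some $\delta\ne1$ in $\Delta$. The element $\delta$ permutes the
pairs, and it fixes $\{\sigma,c\sigma\}$ only if $\tau_{\sigma}=\delta$. We have
$\tau_{\sigma\rho}=\rho^{-1}\tau_{\sigma}\rho$ for $\rho$ in $\Delta$. Hence $\tau_{\sigma}$ takes each
value in a conjugacy class equally often, and this class has at least two elements. So $\delta$ fixes at
most $m/2$ pairs, and it has at most $3m/4$ cycles on the set of pairs. The number of $c$-stable
subsets that are not separating is therefore at most $(2m-1)2^{3m/4}$. For $m\ge22$ this is less than
$2^m$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

There is nothing to prove if $k=\Q$, so let $d\ge2$. By Lemma \ref{lem4} there is a separating set
$I$. It is neither empty nor all of $\Sigma(k)$, and its complement is also separating. Thus we may
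assume that
\begin{equation*}
\iota=|I|/d\quad\text{satisfies}\quad 1/d\le\iota\le1/2.
\end{equation*}
Put $\eta=1/d!$. The sets (\ref{Asig}) are distinct and have measure $\iota$. Each is a union of
cosets of the kernel of the action of $\Gamma$ on $\Sigma(k)$, and this kernel has measure at least
$\eta$. It follows that
\begin{equation}\label{gap}
\mu\bigl(A(\sigma)\cap A(\sigma')\bigr)\le\iota-\eta\quad\text{whenever }\sigma\ne\sigma'.
\end{equation}

Let $p$ be a prime that splits completely in $k$, and let $v$ be a valuation over $p$. The $d$
valuations $v\circ\sigma$ belong to distinct primes of $k$. Fix $\sigma_0$ in $\Sigma(k)$, let $\fp$ be
the prime belonging to $v\circ\sigma_0$, and let $\alpha$ be given by Lemma \ref{lem2}. If
$(\alpha)=\fp^e$, then
\begin{equation}\label{alpha}
d\,h(\alpha)\le(1+\eta)\,e\log p,
\end{equation}
and (\ref{val}) shows that $v(gM_k(\alpha))$ equals $e$ if $g^{-1}\sigma_0$ is in $I$, and equals $0$
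otherwise.

Assume that (\ref{cone}) holds and that none of the fields $l_i=\Q(\beta_i)$ contains a copy of $k$.
Write $d_i=[l_i:\Q]$ and $M_i=M_{l_i}(\beta_i)$. By (\ref{htM}) we have
\begin{equation*}
|M_k(\alpha)|^{1/d}=\prod_{i=1}^n|M_i|^{r_i/d_i}.
\end{equation*}
The numbers $M_k(\alpha)$ and $M_i$ are real. So after raising both sides to a suitable power we can
remove the absolute values and obtain an identity in $\oQ$. Applying $v\circ g$ to it, we find that
\begin{equation}\label{key}
\frac ed\,\mathbf{1}_I(g^{-1}\sigma_0)=\sum_{i=1}^n\frac{r_i}{d_i}\,v(gM_i)
\quad\text{for all }g\in\Gamma.
\end{equation}
By Lemma \ref{lem1} every term on the right is nonnegative.

Fix $i$, let $a_i^{\pm}=a_p^{\pm}(\beta_i)$ be computed in $l_i$, and put
\begin{equation*}
B^+=\{\gamma\in\Gamma:|\gamma\beta_i|>1\},\qquad B^-=\Gamma\setminus B^+.
\end{equation*}
We claim that for either choice of sign
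\begin{equation}\label{claim}
a_i^{\pm}>0\quad\text{implies}\quad\mu(B^{\pm})\le\iota-\eta.
\end{equation}
Suppose that $a_i^{\pm}>0$. By (\ref{sumv}) there exists $\delta$ in $\Gamma$ with
$v^{\pm}(\delta\beta_i)>0$. Put $\sigma=\delta^{-1}\sigma_0$. Let $\gamma$ be in $B^{\pm}$ and take
$g=\delta\gamma^{-1}$. In the formula (\ref{val}) for $v(gM_i)$, the restriction of $\gamma$ to $l_i$
contributes the positive term $v^{\pm}(\delta\beta_i)$. So the right side of (\ref{key}) is positive,
and $\gamma\sigma=g^{-1}\sigma_0$ belongs to $I$. This proves that $B^{\pm}\subseteq A(\sigma)$.

By assumption $\sigma(k)$ is not contained in $l_i$. Hence there exists $s$ in $\Gamma$ with
$s\beta_i=\beta_i$ and $s\sigma\ne\sigma$. As $B^{\pm}s=B^{\pm}$, we also have
$B^{\pm}\subseteq A(s\sigma)$. Now (\ref{claim}) follows from (\ref{gap}).

Because $\mu(B^+)+\mu(B^-)=1$ and $\iota\le1/2$, the claim shows that at most one of $a_i^+$ and
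$a_i^-$ is positive. Then (\ref{mean}), (\ref{claim}) and (\ref{abound}) give
\begin{equation*}
\frac1{d_i}\int_{\Gamma}v(gM_i)\dmu(g)
=\frac{\mu(B^+)a_i^++\mu(B^-)a_i^-}{d_i}\le(\iota-\eta)\frac{h(\beta_i)}{\log p}.
\end{equation*}
We integrate (\ref{key}) over $\Gamma$ and use (\ref{cone}) and (\ref{alpha}). The result is
\begin{equation*}
\frac ed\,\iota\le(\iota-\eta)\frac{h(\alpha)}{\log p}\le\frac ed\,(\iota-\eta)(1+\eta).
\end{equation*}
But $(\iota-\eta)(1+\eta)<\iota$. This contradiction proves Theorem \ref{thm2}.

For $k=\Q(\sqrt2)$ and $p=7$, the number $\alpha=5+4\sqrt2$ has the properties required in Lemma
\ref{lem2}. This gives the example in the introduction.

\begin{proof}[Proof of Corollary \ref{cor2}]
An embedding of $K$ into $L$ gives $\HH(K)\subseteq\HH(L)$. For a number field $K$ the converse is
immediate from Theorem \ref{thm2}. If $K$ has infinite degree, write it as the union of an increasing
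sequence of number fields $k_j$. If infinitely many $k_j$ were CM fields, then $K$ would be one. So
$k_j$ is not exceptional for large $j$, and by Theorem \ref{thm2} it embeds into $L$. The sets of
embeddings $k_j\rightarrow L$ form an inverse system of nonempty finite sets, and a point of the inverse
limit is an embedding of $K$ into $L$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Suppose first that one of the fields, say $K$, has infinite degree. By Corollary \ref{cor2} it embeds
into $L$. Then $L$ has infinite degree and embeds into $K$. An embedding of an algebraic extension of
$\Q$ into itself is surjective, because it permutes the roots of each rational polynomial that lie
in the field. Hence $K$ and $L$ are isomorphic.

Now let $K$ and $L$ be number fields, of degrees $d$ and $d'$. They may be exceptional, so we argue
differently, and use the fact that certain valuations are integers. If $K$ has a real embedding, we
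replace $K$ by a conjugate field contained in $\R$ and put $\kappa=1$. Otherwise we put $\kappa=2$.

Let $N$ be a finite Galois extension of $\Q$ containing $K$ and $L$, and put $U=\Aut(N/K)$. By
Chebotarev's theorem we can select for each $u$ in $U$ a prime $\fP_u$ of $N$, unramified over $\Q$,
whose Frobenius automorphism over $\Q$ is $u$. We arrange that the rational primes $p_u$ below
them are distinct. Let $v_u$ be a valuation over $p_u$ that extends $\ord_{\fP_u}$. For a subfield $l$
of $N$,
\begin{equation}\label{frob}
\fP_u\cap l\ \text{has norm}\ p_u\quad\text{if and only if}\quad u\ \text{fixes}\ l\ \text{pointwise}.
\end{equation}
In particular, $\fp_u=\fP_u\cap K$ has norm $p_u$.

Choose an algebraic integer $\alpha$ in $K$ that, for every $u$, has order $1$ at $\fp_u$ and order $0$
at the other primes over $p_u$. We may also require that $J_K(\alpha)$ consists of the inclusion map
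and its complex conjugate, so that $|J_K(\alpha)|=\kappa$. This is automatic if $K$ has only one
archimedean place. Otherwise we multiply $\alpha$ by a high power of a unit that has modulus greater
than $1$ at the given archimedean place and less than $1$ at the others. Lemma \ref{lem1} gives
\begin{equation}\label{nf1}
v_u\bigl(M_K(\alpha)\bigr)>0\quad\text{and}\quad
\int_{\Gamma}v_u\bigl(gM_K(\alpha)\bigr)\dmu(g)=\frac{\kappa}{d}.
\end{equation}
For $u=1$ the prime $p_1$ splits completely, so only one embedding of $K$ contributes to
(\ref{val}), and $v_1(M_K(\alpha))=1$.

By hypothesis there exists $\beta$ in $L^{\times}$ with $h(\beta)=h(\alpha)$. Then (\ref{htM}) gives
\begin{equation*}
M_L(\beta)^d=\pm M_K(\alpha)^{d'}.
\end{equation*}
The number $M_L(\beta)$ lies in $N$, where $v_1$ takes integer values. Hence $d$ divides $d'$. The roles
of $K$ and $L$ can be exchanged, so $d=d'$ and
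\begin{equation}\label{nf2}
M_L(\beta)=\pm M_K(\alpha).
\end{equation}
By the same symmetry we may assume that $K$ has a real embedding if $L$ has one. Thus $L$ is totally
imaginary when $\kappa=2$, and in both cases every nonempty $c$-stable subset of $\Sigma(L)$ has at least
$\kappa$ elements.

Put $J^+=J_L(\beta)$ and $J^-=\Sigma(L)\setminus J^+$, and let $u$ be in $U$. From (\ref{mean}),
(\ref{nf1}) and (\ref{nf2}) we obtain
\begin{equation}\label{nf3}
|J^+|\,a_{p_u}^+(\beta)+|J^-|\,a_{p_u}^-(\beta)=\kappa.
\end{equation}
As $v_u(M_L(\beta))>0$, formula (\ref{val}) provides a sign, depending on $u$, and an embedding
$\sigma_u$ in $J^{\pm}$ such that $v_u^{\pm}(\sigma_u\beta)>0$. For this sign we have
$|J^{\pm}|\ge\kappa$ and $a_{p_u}^{\pm}(\beta)\ge1$. So (\ref{nf3}) forces
\begin{equation*}
|J^{\pm}|=\kappa\quad\text{and}\quad a_{p_u}^{\pm}(\beta)=1.
\end{equation*}
The prime $\fP_u\cap\sigma_u(L)$ divides the numerator or the denominator of $(\sigma_u\beta)$, according
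to the sign. It therefore has norm $p_u$, and (\ref{frob}) gives $u\sigma_u=\sigma_u$.

Let $Z=\{\sigma_u:u\in U\}$. If the same sign occurs for all $u$, then $|Z|\le\kappa\le2$. If both signs
occur, then $|\Sigma(L)|=2\kappa$, which is $2$ or $4$. In each case Lemma \ref{lem3} provides an
embedding $\sigma$ of $L$ that is fixed by all of $U$. This means that $\sigma(L)\subseteq K$. The degrees
are equal, so $\sigma(L)=K$, and Theorem \ref{thm1} is proved.

\section{CM fields of infinite degree}

Let $\alpha\ne0$ belong to a CM field of finite degree, and put $\theta=\alpha\overline{\alpha}$. Then
$\theta$ is totally real and $\sigma\theta=|\sigma\alpha|^2$ for every embedding $\sigma$. So the
archimedean parts of $h(\theta)$ and $2h(\alpha)=h(\alpha)+h(\overline{\alpha})$ agree. The denominator
of $(\theta)$ divides the product of the denominators of $(\alpha)$ and $(\overline{\alpha})$. Therefore
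\begin{equation}\label{cm1}
h(\alpha)=\tfrac12h(\theta)+\sum_{p\in S}r_p\log p,
\end{equation}
where $S$ is a finite set of primes and the $r_p$ are nonnegative rational numbers. As $\log p=h(p)$, this
shows that the conclusion of Theorem \ref{thm2} fails for CM fields. We use (\ref{cm1}) to move heights
from one CM field to another.

\begin{lemma}\label{lem5}
Let $\{a,b\}=\{1,2\}$. Let $E$ be a totally real number field not containing $\sqrt2$, and let
$\alpha\ne0$ be in $E(\sqrt{-a})$. Then there exist a totally real number field $E'\supseteq E$ not
containing $\sqrt2$, and $\beta\ne0$ in $E'(\sqrt{-b})$, such that $h(\beta)=h(\alpha)$.
\end{lemma}

\begin{proof}
Write $h(\alpha)$ as in (\ref{cm1}), and enlarge $S$ so that $\theta$ is a unit at all primes not over $S$.
Choose a positive integer $D$ such that $-bD$ is a square in $\Q_p$ for every $p$ in $S$, and such
that $D$ is divisible exactly once by some odd prime that is unramified in $E$. The last condition gives
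$E(\sqrt D)\ne E(\sqrt2)$, so we may replace $E$ by $E(\sqrt D)$. Then every prime of $E$ over $S$ splits in
$l=E(\sqrt{-b})$.

For each $p$ in $S$ fix a prime $\fP_p$ of $l$ over $p$, and consider the divisor
\begin{equation*}
\mathfrak{D}=\tfrac12\operatorname{div}(\theta)+\sum_{p\in S}t_p\bigl(\fP_p-\overline{\fP}_p\bigr)
\end{equation*}
of $l$, with rational parameters $t_p\ge0$. The logarithmic norm of the negative part of $\mathfrak{D}$
over $p$, divided by $[l:\Q]\log p$, is a continuous piecewise linear function of $t_p$ with rational
coefficients. It tends to infinity with $t_p$, since $\fP_p\ne\overline{\fP}_p$. We choose $t_p$ so that
this function exceeds its value at $t_p=0$ by exactly $r_p$.

There is an even positive integer $m$ such that $m\sum t_p\fP_p$ is the divisor of an element $z$ of
$l^{\times}$. Put $\rho=\theta^{m/2}z/\overline z$. Then $\operatorname{div}(\rho)=m\mathfrak{D}$, and
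$|\sigma\rho|=(\sigma\theta)^{m/2}$ for all $\sigma$ in $\Sigma(l)$. By (\ref{ht}), (\ref{cm1}) and the
choice of the $t_p$, we have
\begin{equation*}
h(\rho)=m\,h(\alpha).
\end{equation*}

It remains to extract an $m$-th root without introducing $\sqrt2$. As $l\cap\R=E$, the extension
$l(\sqrt2)/l$ is quadratic. Let $\fl$ be a prime of $l$ that is inert in this extension and prime to
$m$ and $\rho$. Embed $\oQ$ over $l$ into an algebraic closure of the completion $l_{\fl}$. There is a root
of unity $\zeta$ in $l_{\fl}$ with $\zeta\rho\equiv1\pmod{\fl}$. By Hensel's lemma there is an algebraic
number $\beta$ in $l_{\fl}$ with $\beta^m=\zeta\rho$. Then $h(\beta)=h(\alpha)$, and $l(\beta)$ does not
contain $\sqrt2$ because $l_{\fl}$ does not.

For every embedding $\sigma$ of $l(\beta)$ we have $|\sigma\beta|^2=\sigma\theta$, that is,
$\overline{\sigma\beta}=\sigma(\theta/\beta)$. So in every embedding complex conjugation is induced by one
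and the same automorphism of $l(\beta)$, which fixes $E$, changes the sign of $\sqrt{-b}$, and sends $\beta$
to $\theta/\beta$. Its fixed field $E'$ is totally real, and $l(\beta)=E'(\sqrt{-b})$.
\end{proof}

We now prove Theorem \ref{thm3}. List the pairs $(a,\alpha)$ in $\{1,2\}\times\oq$ as a sequence
$(a_j,\alpha_j)$ in which each pair occurs infinitely often, and put $E_1=\Q$. If $\alpha_j$ belongs to
$E_j(\sqrt{-a_j})$, let $E_{j+1}$ be the field obtained by applying Lemma \ref{lem5} to $E_j$ and $\alpha_j$.
Otherwise let $E_{j+1}=E_j$. The union $F$ of the fields $E_j$ is totally real. By construction, the height of
any nonzero element of $F(\sqrt{-1})$ or $F(\sqrt{-2})$ also occurs in the other field. Finally $\sqrt2$ does
not belong to $F=F(\sqrt{-2})\cap\R$. Hence $-1$ is not a square in $F(\sqrt{-2})$, and the two fields are not
isomorphic.

\section{A basis for $\X$}

For a place $w$ of a finite Galois extension $k$ of $\Q$, let $Y(k,w)$ be the set of places of $\oQ$ over $w$.
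It is compact and open, and its measure is $[k_w:\Q_w]/[k:\Q]$ by \cite[Theorem 5]{AV}. We abbreviate
$Y(\Q,p)$ to $Y_p$, so that $\lambda(Y_p)=\lambda(Y_{\infty})=1$.

Put $k_0=\Q$. For $j\ge1$ let $k_j$ be the splitting field of all nonzero integer polynomials whose degree and
coefficients are at most $j$ in absolute value. Let $S_j$ be the set of places of $k_j$ over $\infty$ and over
the first $j$ primes, and put
\begin{equation*}
\QQ_j=\{Y(k_j,w):w\in S_j\}.
\end{equation*}
We pass from $\QQ_j$ to $\QQ_{j+1}$ by steps that add one member at a time. First we adjoin $Y_p$, where $p$ is
the next prime. Then, as long as some member contains more than one set of $\QQ_{j+1}$, we split one of these
sets off from it. This produces families $\PP_0=\{Y_{\infty}\},\PP_1,\PP_2,\dots$ of disjoint sets with
$|\PP_n|=n+1$, and every $\QQ_j$ occurs among them. Define
\begin{equation*}
b_n=\frac{\mathbf{1}_A}{2\lambda(A)}-\frac{\mathbf{1}_{A'}}{2\lambda(A')}.
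\end{equation*}
Here $(A,A')=(Y_{\infty},Y_p)$ if $\PP_n$ is obtained by adjoining $Y_p$, and $A,A'$ are the two new pieces if it
is obtained by splitting. Each $b_n$ lies in $\X$ and has norm $1$. The functions $b_1,\dots,b_n$ form a basis of
the space $\X_n$ of functions in $\X$ that are constant on each member of $\PP_n$ and vanish elsewhere.

Given $n\ge1$, let $j$ be the least index with $n<|S_j|$, and put $r=|S_j|-1$. Let $\xi_1,\dots,\xi_r$ be a
fundamental system of $S_j$-units in $k_j$. By the $S$-unit theorem $f_{\xi_1},\dots,f_{\xi_r}$ is a basis of
$\X_r$, so there are unique real numbers $t_i$ with $b_n=\sum t_if_{\xi_i}$. Put $\delta=\epsilon/(2+\epsilon)$,
let $q$ be an integer greater than $\delta^{-1}2^{n+2}\sum h(\xi_i)$, and take integers $m_i$ with
$|m_i-qt_i|\le1$. We define
\begin{equation*}
\alpha_n=\xi_1^{m_1/q}\xi_2^{m_2/q}\cdots\xi_r^{m_r/q}
\end{equation*}
in $\G$. Then
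\begin{equation}\label{close}
\|f_{\alpha_n}-b_n\|_1\le\frac2q\sum_{i=1}^rh(\xi_i)\le\delta\,2^{-n-1}.
\end{equation}

We now prove Theorem \ref{thm4}. Let $V_n$ be the union of the members of $\PP_n$, and define
$P_n:\X\rightarrow\X_n$ by
\begin{equation*}
P_nF=\sum_{A\in\PP_n}\Big(\int_AF\dla\Big)\frac{\mathbf{1}_A}{\lambda(A)}
+\Big(\int_{Y\setminus V_n}F\dla\Big)\mathbf{1}_{Y_{\infty}}.
\end{equation*}
This is a projection onto $\X_n$ of norm at most $1$. We have $P_nb_m=0$ for $m>n$. Indeed, if $b_m$ comes from a
splitting then all the integrals vanish, and if it comes from a new prime then the two terms cancel. The union
of the spaces $\X_n$ consists of the locally constant functions with compact support and integral zero, and it
is dense in $\X$, by \cite[Lemmas 4 and 5]{AV}. Hence $(b_n)$ is a Schauder basis of $\X$ with partial sum
operators $P_n$. In the expansion $F=\sum x_n(F)b_n$ we have
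\begin{equation*}
|x_n(F)|=\|P_nF-P_{n-1}F\|_1\le2\|F\|_1.
\end{equation*}

By (\ref{close}) the operator $TF=\sum x_n(F)(f_{\alpha_n}-b_n)$ has norm at most $\delta<1$. So $1+T$ is an
automorphism of $\X$, and it sends $b_n$ to $f_{\alpha_n}$. It follows that $(f_{\alpha_n})$ is a Schauder basis
with partial sum operators $(1+T)P_n(1+T)^{-1}$. These have norm at most $(1+\delta)/(1-\delta)=1+\epsilon$.

In particular, the elements $\alpha_n$ are linearly independent over $\Q$. For $r=|S_j|-1$, the elements
$\alpha_1,\dots,\alpha_r$ lie in the subspace of $\G$ spanned by the $S_j$-units of $k_j$. This subspace has
dimension $r$, so they span it. Every nonzero algebraic number is an $S_j$-unit of $k_j$ for some $j$, and the
proof is complete.

\end{document}
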